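\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title{A Short Proof of the Smoothed Periodogram Bound\\ for High-dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smoothed periodogram is the usual input to regularised frequency domain methods. Fiecas, Leng, Liu and Yu bounded its entry-wise distance from the spectral density matrix, uniformly over the Fourier frequencies, for non-linear time series with geometrically decaying functional dependence. This paper gives a short, self-contained proof of their theorem under the same assumptions. Exchanging one innovation with an independent copy yields a Poincar\'e inequality for polynomials of degree at most two in the observations, and two applications of this inequality control every moment of the estimator. No truncation, $m$-dependent approximation or martingale is needed. The argument also replaces the small polynomial loss in the original bound by a polylogarithmic one.
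\end{abstract}

\section{Introduction}\label{sec-intro}

The spectral density matrix records how the covariance between the components of a time series is distributed over frequencies, and its inverse records their conditional relationships. When there are many components, these matrices are commonly estimated by regularising the smoothed periodogram. The analysis of such procedures starts from a bound, valid with high probability, on the largest entry-wise error of the smoothed periodogram.

\citet[Theorem~1]{Fiecas2019} obtained such a bound in the functional dependence framework of \citet{Wu2005}. Their proof splits each entry into two triangular sums and a diagonal sum. The observations are then made $m$-dependent, truncated and recentred, so that Propositions~1 and~3 of \citet{LiuWu2010} apply. Related bounds are available for Gaussian and linear processes \citep{Sun2018}, for lag-window estimators \citep{ZhangWu2021}, and for the Bartlett and Welch estimators \citep{ZhengLamperski2024}. Recently \citet{Wang2026} obtained a bound with a polylogarithmic loss for a continuously smoothed periodogram, allowing the dependence to decay polynomially; we have not examined the supplement containing its proof.

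The shortest route to the theorem that we can assemble from earlier work goes through the moment inequality for quadratic forms of \citet[inequality~(41)]{XiaoWu2012}, in the bivariate form of \citet[proof of Lemma~10]{WuZaffaroni2015}. The latter proof also splits the form into three sums. It expands the triangular ones in martingale differences, and uses Burkholder's inequality together with a separate moment inequality for linear forms. The idea that resampling an innovation reduces a quadratic form to linear forms belongs to these papers and to \citet{LiuWu2010}. We keep this idea, and we do not claim the resulting moment bound as new.

The purpose of this paper is to simplify the proof, which we do in two ways.

First, one inequality does all the work on the fluctuations. The trapezoidal rule is exact for the increments of a quadratic polynomial, and this turns functional dependence into a Poincar\'e inequality (Lemma~\ref{lem-poincare}). We apply it to the estimator and then to its partial derivatives. The form is never split, and linear forms need no separate treatment. The smoothing weights enter only through a Frobenius norm, which is read off from the orthogonality of the Fourier vectors.

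Second, no martingale or concentration theorem is imported. The Poincar\'e inequality comes from a covariance inequality (Lemma~\ref{lem-cov}) proved by exchanging two identically distributed variables, and the same covariance inequality bounds the bias. The only other probabilistic inequalities used are those of H\"older, Minkowski and Markov.

These devices have their own history. Lemma~\ref{lem-cov} rests on a version of the covariance identity of \citet[Lemma~2.3]{Chatterjee2008}, tested against a power of the variable as in \citet{Chatterjee2007}. Its conclusion is a moment form of the inequality of \citet{EfronStein1981} and \citet{Steele1986}; see \citet{Boucheron2005} for finer ones. Iterating a Poincar\'e-type inequality over derivatives is the method of \citet{AdamczakWolff2015}, and a variance inequality of Efron--Stein type was applied to the integrated periodogram by \citet{Chazottes2005}.

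Section~\ref{sec-method} fixes the notation and writes the estimator as a bilinear form. Section~\ref{sec-theory} states the theorem and explains how the constants in the original statement have to be read. The complete proof is in the Appendix.

\section{Methodology}\label{sec-method}

\subsection{Framework and notation}

Let $\bs{e}_s, \bs{e}'_s$, $s \in \mathbb{Z}$, be i.i.d.\ random vectors, and let
\[
	\bs{X}_t = (X_{t,1}, \ldots, X_{t,p})^{\top} = G(\ldots, \bs{e}_{t-1}, \bs{e}_t) \in \mathbb{R}^p
\]
have mean zero, where $G$ is measurable. For a measurable function $U$ of the innovations $(\bs{e}_s)_{s \in \mathbb{Z}}$, let $U^{(s)}$ be its value when $\bs{e}_s$ alone is replaced by $\bs{e}'_s$. Put $\Delta_s U = U - U^{(s)}$ and $\|U\|_q = (\E|U|^q)^{1/q}$. The functional dependence measure of \citet{Wu2005}, maximised over the components, is
\[
	\theta_t(q) = \max_{1 \leq i \leq p} \|\Delta_0 X_{t,i}\|_q, \qquad t \in \mathbb{Z}.
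\]
It vanishes for $t < 0$, and stationarity gives $\|\Delta_s X_{t,i}\|_q \leq \theta_{t-s}(q)$. We write $\|A\|_{\mathrm{F}}$ for the Frobenius norm of a matrix, $\bs{v}^*$ for the conjugate transpose of a vector, and $x_+ = \max(x, 0)$.

\subsection{The smoothed periodogram as a bilinear form}

The autocovariance and spectral density matrices are
\[
	\Gamma(h) = \E(\bs{X}_{t+h}\bs{X}_t^{\top}), \qquad f(\omega) = \sum_{h \in \mathbb{Z}} \Gamma(h)\exp(-\imath 2\pi\omega h).
\]
(\citet{Fiecas2019} write the lag with the opposite sign, which transposes $f$. The sign used here is the one that matches their periodogram.) For an integer $M_n \geq 1$, put $m = 2M_n + 1$ and $N = \min(M_n, n)$. With $\omega_k = k/n$, the smoothed periodogram is
\[
	\widetilde{f}_n(\omega_k) = \frac{1}{mn}\sum_{|l| \leq M_n} \bs{d}(\omega_{k+l})\bs{d}(\omega_{k+l})^*, \qquad \bs{d}(\omega) = \sum_{t=1}^n \bs{X}_t \exp(-\imath 2\pi\omega t).
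\]

Let $\bs{u}_k = n^{-1/2}(\exp(-\imath 2\pi\omega_k t))_{t=1}^n \in \mathbb{C}^n$. The $(i,j)$ entry of the estimator is then
\begin{equation}\label{eq-form}
	\widetilde{f}_{ij,n}(\omega_k) = (X_{1,i}, \ldots, X_{n,i})\, A\, (X_{1,j}, \ldots, X_{n,j})^{\top}, \qquad A = \frac{1}{m}\sum_{|l| \leq M_n} \bs{u}_{k+l}\bs{u}_{k+l}^*.
\end{equation}
Since $\bs{u}_l^*\bs{u}_{l'}$ equals one if $l \equiv l' \pmod n$ and zero otherwise,
\begin{equation}\label{eq-frob}
	\|A\|_{\mathrm{F}}^2 = \frac{1}{m^2}\sum_{|l|, |l'| \leq M_n} |\bs{u}_{k+l}^*\bs{u}_{k+l'}|^2 \leq \frac{\lceil m/n \rceil}{m} \leq \frac{1}{n} + \frac{1}{m} \leq \frac{2}{N}.
\end{equation}

\section{Theory}\label{sec-theory}

The quantity to be bounded is
\[
	\mathcal{E}_n = \max_{-\lfloor (n-1)/2 \rfloor \leq k \leq \lfloor n/2 \rfloor}\; \max_{1 \leq i, j \leq p} \bigl|\widetilde{f}_{ij,n}(\omega_k) - f_{ij}(\omega_k)\bigr|.
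\]
We work under the two assumptions of Theorem~1 of \citet{Fiecas2019}. In the first, $K$ names the constant implicit in their condition $O(\rho^t)$.

\begin{assumption}\label{assump-1}
There are constants $K, \kappa, C_0 > 0$ and $0 < \rho < 1$ such that
\[
	\theta_t(2) \leq K\rho^t \quad \text{for } t \geq 0, \qquad \max_{1 \leq i \leq p} \E\exp(\kappa |X_{0,i}|) \leq C_0.
\]
\end{assumption}

Including $t = 0$ is no restriction, because $\theta_0(2) \leq 2\max_i \|X_{0,i}\|_2$. The second assumption is needed only for consistency.

\begin{assumption}\label{assump-2}
There are constants $c, r, \delta > 0$ such that $p \leq cn^r$, $M_n/n \to 0$ and $M_n^{-1/2}(n/M_n)^{\delta} \to 0$.
\end{assumption}

\begin{thm}[Smoothed periodogram]\label{thm-key}
Under Assumption~\ref{assump-1}, there is a constant $C_1 > 0$, determined by $K$, $\rho$, $\kappa$ and $C_0$, with the following properties for all $p \geq 1$ and $M_n \geq 1$.
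\begin{itemize}
\item[(a)] For every $n \geq 2$ and $H > 0$,
\begin{equation}\label{eq-log}
	\PP\Bigl\{\mathcal{E}_n > C_1 (N/n)^2 + C_1\{(H+1)\log n\}^5 N^{-1/2}\Bigr\} \leq p^2 n^{-H}.
\end{equation}
\item[(b)] For every $\delta, H > 0$ there is $n_0 = n_0(\delta, H, C_1)$ such that, for $n \geq n_0$,
\begin{equation}\label{eq-original}
	\PP\Bigl\{\mathcal{E}_n > CM_n/n + 8(n/M_n)^{1/2+\delta}n^{-1/2}\Bigr\} \leq p^2 n^{-H}
\end{equation}
with $C = 1 + C_1$. If $M_n/n \leq 1/C_1$, one may take $C = 2$.
\item[(c)] If Assumption~\ref{assump-2} also holds, then $\mathcal{E}_n = o_P(1)$.
\end{itemize}
\end{thm}

Parts (b) and (c) are the theorem of \citet{Fiecas2019}, and part (a) is a sharper form valid at every sample size. Their result on sparse precision matrices is deduced from \eqref{eq-original} by a deterministic argument, which we do not revisit. The original statement does not mention $n_0$, and it lists only $\kappa$ and $C_0$ as the parameters of $C$. Both adjustments are necessary, as the following examples with $p = 1$ show.

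For Gaussian white noise and fixed $n \geq 2$, $M_n$ and $\delta$, the left-hand side of \eqref{eq-original} is positive and free of $H$, whereas the right-hand side tends to zero as $H \to \infty$. One therefore needs either $n \geq n_0$ or a prefactor depending on $H$, and the original proof carries such a prefactor until its last line. Part (b) gives that version too, for all $n$, with the prefactor $n_0^H$.

Next, take the Gaussian AR(1) process with unit variance and coefficient $\rho$, for which $\kappa$ and $C_0$ can be chosen independently of $\rho$. If $n = 2M_n + 1 \to \infty$, then $\widetilde{f}_n(0) = n^{-1}\sum_{t=1}^n X_t^2 \to 1$ in probability, while $f(0) = (1+\rho)/(1-\rho)$ and the threshold in \eqref{eq-original} tends to $C/2$. This forces $C \geq 4\rho/(1-\rho)$. In the usual regime $M_n/n \to 0$, on the other hand, part (b) shows that $C$ can be an absolute constant.

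In outline, the proof runs as follows. By Lemma~\ref{lem-poincare}, the fluctuation of a polynomial of degree at most two is controlled by its gradient. The partial derivatives of \eqref{eq-form} are centred linear forms, so the same lemma controls them by the second derivatives, which are the entries of $A$. By \eqref{eq-frob}, the centred estimator then has $L^q$ norm of order $q^5N^{-1/2}$, and we use Markov's inequality with $q$ of order $\log n$. The bias is computed directly.

\section*{Appendix}

We prove two lemmas and then the theorem.

\begin{lemma}\label{lem-cov}
Let $q \geq 2$ be an even integer and $q' = q/(q-1)$. For complex-valued functions $U \in L^q$ and $V \in L^{q'}$ of the innovations,
\begin{align}
	|\E(UV) - \E U\,\E V| & \leq \frac{1}{2}\sum_{s \in \mathbb{Z}} \|\Delta_s U\|_q \|\Delta_s V\|_{q'}, \label{eq-cov} \\
	\|U - \E U\|_q^2 & \leq \frac{q-1}{2}\sum_{s \in \mathbb{Z}} \|\Delta_s U\|_q^2. \label{eq-moment}
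\end{align}
\end{lemma}

\begin{proof}
For $s \in \mathbb{Z} \cup \{\infty\}$, let $U_s$ be the value of $U$ when $\bs{e}_t$ is replaced by $\bs{e}'_t$ for all $t \leq s$. In $L^q$ we have $U_s \to U$ as $s \to -\infty$ and $U_s \to U_{\infty}$ as $s \to \infty$. Indeed, this is clear for functions of finitely many innovations, such functions are dense, and the replacements preserve norms. Since $U_{\infty}$ is a copy of $U$ independent of $V$,
\[
	\E(UV) - \E U\,\E V = \sum_{s \in \mathbb{Z}} \E\{(U_{s-1} - U_s)V\} = \frac{1}{2}\sum_{s \in \mathbb{Z}} \E\{(U_{s-1} - U_s)\Delta_s V\}.
\]
The second equality holds because exchanging $\bs{e}_s$ and $\bs{e}'_s$ preserves the joint law, changes the sign of $U_{s-1} - U_s$, and turns $V$ into $V^{(s)}$. As $U_{s-1} - U_s$ has the law of $\Delta_s U$, H\"older's inequality gives \eqref{eq-cov}.

For \eqref{eq-moment}, we may assume $\E U = 0$. Take $V = U^{q/2-1}\overline{U}^{\,q/2}$, so that $\E(UV) = \|U\|_q^q$. Resampling $\bs{e}_s$ in the $q-1$ factors of $V$, one factor at a time, and using H\"older's inequality, we get
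\[
	\|\Delta_s V\|_{q'} \leq (q-1)\|U\|_q^{q-2}\|\Delta_s U\|_q.
\]
Substituting this in \eqref{eq-cov} proves \eqref{eq-moment}.
\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{lem-poincare}
Let $Z = (X_{1,i}, \ldots, X_{n,i}, X_{1,j}, \ldots, X_{n,j})$, where $i = j$ is allowed. Under Assumption~\ref{assump-1}, there is $L = L(K, \rho, \kappa, C_0)$ such that, for every even $q \geq 2$ and every complex polynomial $\varphi$ on $\mathbb{R}^{2n}$ of degree at most two,
\begin{equation}\label{eq-poincare}
	\|\varphi(Z) - \E\varphi(Z)\|_q^2 \leq Lq^5 \sum_{a=1}^{2n} \|\partial_a\varphi(Z)\|_{2q}^2.
\end{equation}
\end{lemma}

\begin{proof}
We first bound $S = \sum_t \theta_t(2q)$ by a standard interpolation between moments \citep[cf.][]{WuShao2004}. Since $C_0 \geq 1$ and $|x|^{4q} \leq (4q/\kappa)^{4q}\exp(\kappa|x|)$, every component of $\bs{X}_t$ has $L^{4q}$ norm at most $4C_0q/\kappa$. Put $B = \max(K, 8C_0/\kappa)$. For any component $D$ of $\Delta_0\bs{X}_t$ with $t \geq 0$, the Cauchy--Schwarz inequality gives
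\[
	\E|D|^{2q} \leq \|D\|_2\|D\|_{4q-2}^{2q-1} \leq \rho^t(Bq)^{2q}.
\]
Hence $S \leq Bq/(1 - \rho^{1/(2q)}) \leq 2Bq^2/(1-\rho)$.

The gradient of $\varphi$ is affine, so the trapezoidal rule along the segment from $Z^{(s)}$ to $Z$ is exact:
\[
	\Delta_s\varphi(Z) = \sum_{a=1}^{2n} \frac{\partial_a\varphi(Z) + \partial_a\varphi(Z^{(s)})}{2}\,\Delta_s Z_a.
\]
Let $g_a = \|\partial_a\varphi(Z)\|_{2q} = \|\partial_a\varphi(Z^{(s)})\|_{2q}$, and let $t_a$ be the time index of $Z_a$. Each time index occurs twice, so the inequalities of H\"older and Cauchy--Schwarz give
\[
	\|\Delta_s\varphi(Z)\|_q^2 \leq \Bigl(\sum_{a} \theta_{t_a-s}(2q)\, g_a\Bigr)^2 \leq 2S\sum_{a} \theta_{t_a-s}(2q)\, g_a^2.
\]
The right-hand side sums over $s$ to $2S^2\sum_a g_a^2$. Thus \eqref{eq-moment} gives \eqref{eq-poincare} with $L = 4B^2/(1-\rho)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-key}]
We begin with the fluctuation. By \eqref{eq-form}, $\widetilde{f}_{ij,n}(\omega_k) = \varphi(Z)$ with $\varphi(\bs{x}, \bs{y}) = \bs{x}^{\top}A\bs{y}$. Each $\partial_a\varphi$ is a linear form whose coefficients are a row or a column of $A$, and so $\E\,\partial_a\varphi(Z) = 0$. Apply Lemma~\ref{lem-poincare} to $\varphi$ with exponent $q$, and to each $\partial_a\varphi$ with exponent $2q$. Together with \eqref{eq-frob}, this gives
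\[
	\|\varphi(Z) - \E\varphi(Z)\|_q^2 \leq Lq^5 \cdot L(2q)^5 \cdot 2\|A\|_{\mathrm{F}}^2 \leq \bigl(12Lq^5N^{-1/2}\bigr)^2.
\]
Let $q$ be the smallest even integer with $q \geq (H+1)\log n$; as $n \geq 2$, we have $q \leq 4(H+1)\log n$. By Markov's inequality,
\begin{equation}\label{eq-tail}
	\PP\Bigl\{\bigl|\widetilde{f}_{ij,n}(\omega_k) - \E\widetilde{f}_{ij,n}(\omega_k)\bigr| > 36Lq^5N^{-1/2}\Bigr\} \leq 3^{-q} \leq n^{-H-1}.
\end{equation}

For the bias, \eqref{eq-cov} with exponent $2$ gives $|\Gamma_{ij}(h)| \leq \frac{1}{2}\sum_s \theta_{h-s}(2)\theta_{-s}(2) \leq K^2\rho^{|h|}/(1-\rho^2)$. In particular, $f$ is well defined. Taking expectations in the definition of the estimator, we find
\[
	\E\widetilde{f}_n(\omega_k) = \sum_{h \in \mathbb{Z}} w_h\Gamma(h)\exp(-\imath 2\pi\omega_k h), \qquad w_h = \Bigl(1 - \frac{|h|}{n}\Bigr)_+ \frac{1}{m}\sum_{|l| \leq M_n}\cos(2\pi hl/n).
\]
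Since $1 - \cos x \leq \min(2, x^2/2)$, we have $0 \leq 1 - w_h \leq |h|/n + 2\pi^2h^2(N/n)^2$. Therefore
\begin{equation}\label{eq-bias}
	\bigl|\E\widetilde{f}_{ij,n}(\omega_k) - f_{ij}(\omega_k)\bigr| \leq C_2\{1/n + (N/n)^2\},
\end{equation}
where $C_2$ depends only on $K$ and $\rho$. As $1/n \leq q^5N^{-1/2}$, part (a) follows from \eqref{eq-bias} and a union bound in \eqref{eq-tail} over the $np^2$ triples $(k, i, j)$.

For part (b), put $\eta = \min(\delta/4, 1/8)$ and observe that
\[
	n^{\eta}N^{-1/2} \leq M_n/n + (n/M_n)^{1/2+\delta}n^{-1/2}.
\]
Indeed, if $M_n \leq n^{3/4}$, the second term on the right is at least $n^{\delta/4}N^{-1/2}$. Otherwise the first term is at least $n^{-1/4} \geq n^{1/8}N^{-1/2}$. Choose $n_0 \geq 2$ so that $C_1\{(H+1)\log n\}^5 \leq n^{\eta}$ for all $n \geq n_0$. For these $n$, the threshold in \eqref{eq-log} is at most
\[
	(1 + C_1N/n)\,M_n/n + (n/M_n)^{1/2+\delta}n^{-1/2},
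\]
which proves both assertions of (b).

Finally, take $H = 2r + 1$ in (b), with $r$ and $\delta$ as in Assumption~\ref{assump-2}. Both the threshold and the probability bound in \eqref{eq-original} tend to zero, which proves (c).
\end{proof}

\end{document}
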